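\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Connection stability and structural stability]
{\textbf{CONNECTION STABILITY AND STRUCTURAL STABILITY OF VECTOR FIELDS ON
COMPACT AND NONCOMPACT MANIFOLDS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we determine how the structural stability of a vector field is
related to the connections for which its orbits are geodesics. Molaei and Corda
stated that their connection stability is equivalent to structural stability on
compact manifolds. We show that both implications fail, and we replace the
statement by two theorems. First, after one derivative is added to the
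comparison of connections, the equivalence holds on every manifold of dimension
at least two, compact or not, for vector fields whose singularities are
hyperbolic and finite in number. No H\"older norm can replace this derivative.
Second, we characterize the original notion on an open and dense set of vector
fields of each such compact manifold: $X$ is connection stable if and only if it
is topologically equivalent to $-X$ and each regular orbit starts at a source or
ends at a sink. As an application we prove that the autonomous form of a reduced
Einstein-Vlasov system is connection stable where the density is positive.
\end{abstract}
\maketitle

\noindent{\bf Keywords:} Connection stability; Structural stability;
Morse-Smale vector field; Noncompact manifold; Einstein-Vlasov system

\section{Introduction}
Structural stability of vector fields on compact manifolds is well understood in
the $C^1$ topology \cite{Pe,PS,Ro,Ha}. On a noncompact manifold the $C^1$ norm is
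replaced by the Whitney topology, and characterizations of a related notion are
known for open surfaces \cite{KKN,Ko}.

Throughout the paper $M$ is a connected smooth manifold without boundary, of
dimension $m\ge2$. All vector fields are smooth, and the set $S(X)$ of
singularities of the field $X$ under study is finite. We write $X\sim Y$, and
call the two fields equivalent, if a homeomorphism of $M$ carries the oriented
orbits of $X$ to those of $Y$. A Whitney $C^1$ neighborhood of $X$ is given by
$\|Y-X\|+\|D(Y-X)\|<\delta$, where $\delta$ is a positive continuous function and
$D$ is the Levi-Civita connection of a metric. The field $X$ is {\it structurally
stable} if all smooth fields in such a neighborhood are equivalent to it.

A different approach was proposed by Molaei and Corda \cite{MC}, using a
construction of Molaei \cite{Mo}. In a chart let $A_X^j=\sum_lX^l\partial_lX^j$
be the acceleration of the orbits. For each pair $(i,k)$ the orbits are geodesics
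of the connection whose only nonzero symbols are
\begin{equation}\label{gamma}
\Gamma^{jX}_{ik}=-\frac{A_X^j}{X^iX^k},\qquad j=1,\dots,m.
\end{equation}
They call $X$ {\it connection stable} if every field with the same number of
singularities and uniformly close symbols is equivalent to $X$. Their main result
\cite[Theorem 2.3]{MC} states that on a compact manifold this property is
equivalent to structural stability. We know of no later work on the question.

That statement cannot hold as it stands. Since $A_{cX}=c^2A_X$, the symbols
\eqref{gamma} do not change when $X$ is multiplied by a constant $c\neq0$. (The
factor $1/c$ in the proof of \cite[Theorem 2.2]{MC} disappears when the change of
time is taken into account.) So a connection stable field must be equivalent to
its opposite. There is also a more serious obstacle, which remains if the
direction of time is ignored. The symbols control the derivative of a field along
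its orbits, but not across them.

In the next section we average the $m^2$ connections \eqref{gamma} into one
connection, and we compare such connections to first order. We prove that the
resulting notion characterizes structural stability on compact and noncompact
manifolds alike (Theorem \ref{main}). In the third section we return to the
definition of \cite{MC}. Under a general position assumption it excludes
recurrence and saddle connections on any manifold (Theorem \ref{nec}), and on a
compact manifold we find a necessary and sufficient condition for it (Theorem
\ref{class}). Section 4 contains counterexamples to both implications of
\cite[Theorem 2.3]{MC}, and it shows that the derivative in Theorem \ref{main} is
needed. Section 5 treats the Einstein-Vlasov system considered in \cite{MC}.

Several of our tools are adapted from earlier work. Conjugating a flow by an
average along its orbits is a smoothing device of Hart \cite{Hart}. The selection
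of returns in the closing argument goes back to Pugh \cite{Pu}. Perturbations at
small scale are used in topologies weaker than the Lipschitz topology in
\cite{FHT,JM}; in particular Johansson and Mescolini \cite{JM} close an orbit and
then make its return map trivial, as we do. Lemma \ref{baire} follows the proof
of the Kupka-Smale theorem. For the standard facts on transversality, Whitney
topologies and invariant manifolds we refer to \cite{Hi,PD}.

\section{FIRST ORDER CONCEPT OF STABILITY}
Let $g$ be a Riemannian metric on $M$, with Levi-Civita connection $D$. On
$M\setminus S(X)$ we put
$$A_X=D_XX,\qquad \tau_X=\frac{X}{\|X\|},\qquad \kappa_X=\frac{A_X}{\|X\|^2},
\qquad T_X(v,w)=g(\tau_X,v)\,g(\tau_X,w)\,\kappa_X .$$
The connection $\nabla^X=D-T_X$ satisfies $\nabla^X_XX=0$, so the orbits of $X$
are geodesics of it. For the Euclidean metric of a chart, $\nabla^X$ is the
convex combination of the connections \eqref{gamma} with the weights
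$(X^iX^k)^2/\|X\|^4$.

\begin{definition}\label{def1}
We call $X$ {\it first order connection stable} for $g$ if there is a continuous
function $\epsilon:M\to(0,\infty)$ with the following property. If $S(Y)=S(X)$,
if $g(X,Y)>0$ at one point at least, and if
\begin{equation}\label{d1}
\|X\|\,\|\nabla^Y-\nabla^X\|+\|X\|^2\,\|D(\nabla^Y-\nabla^X)\|<\epsilon
\quad\text{on } M\setminus S(X),
\end{equation}
then $Y\sim X$.
\end{definition}

Here $\nabla^Y-\nabla^X=T_X-T_Y$ is a tensor, so no chart is involved. The
weights correspond to the simple pole of $T_X$ at a hyperbolic singularity, and
the sign condition rules out $Y=-X$. We do not assume that $Y$ is close to $X$.
On a compact manifold $\epsilon$ can be taken constant. We say that $g$ is
{\it adapted} to $X$ if the zeros of $A_X$ are isolated.

We first show that the connection controls the linear part at a singularity.

\begin{lemma}\label{linear}
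Let $p$ be a hyperbolic singularity of $X$, let $L=DX(p)$ and let $\delta>0$.
There is $\eta>0$ with the following property. If on a punctured neighborhood of
$p$ a field $Y$ has no zero and satisfies
$$\|\tau_Y-\tau_X\|\le\eta,\qquad \|X\|\,\|\kappa_Y-\kappa_X\|\le\eta,$$
then $Y(p)=0$ and $\|c^{-1}DY(p)-L\|<\delta$ for some $c>0$.
\end{lemma}
\begin{proof}
We use coordinates $x$ centered at $p$ and orthonormal at $p$. The field $\tau_X$
takes almost opposite values at $x$ and $-x$ for small $x$. Hence $Y(p)=0$ if
$\eta<1$.

Put $\widetilde Y=\|X\|\tau_Y$ and $\lambda=\|Y\|/\|X\|$. We have
$\|\widetilde Y-X\|\le\eta\|X\|$ and
$$\widetilde Y\log\|Y\|=g(\kappa_Y,\widetilde Y),\qquad
\widetilde Y\log\|X\|=g(\kappa_X,X)+(\widetilde Y-X)\log\|X\|.$$
Since $\|\kappa_X\|$ and $\|d\log\|X\|\|$ are at most $\|DX\|/\|X\|$, we obtain
$|\widetilde Y\log\lambda|\le C\eta$, where $C$ does not depend on $Y$.

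By hyperbolicity there is a quadratic form $Q$ with $XQ\le-2\|x\|^2$ near $p$.
For small $\eta$ this gives $\widetilde YQ\le-\|x\|^2\le-c_1|Q|$, where $c_1>0$
does not depend on $Y$. Choose $v$ with $Q(v)\ne0$. We follow the
$\widetilde Y$-orbit of $sv$, for small $s>0$, forward if $Q(v)<0$ and backward
if $Q(v)>0$. Along it $|Q|$ grows at least like $e^{c_1|t|}$. So it reaches a
fixed small sphere around $p$ within the time $(2/c_1)\log(1/s)+O(1)$, and
$$\lambda(sv)\ge c_Y\,s^{2C\eta/c_1}\quad\text{for some } c_Y>0.$$
If $2C\eta<c_1$, this excludes $\lambda=O(\|x\|)$. Thus $DY(p)\ne0$.

Write $DY(p)L^{-1}=cB$ with $c>0$ and $B$ of operator norm one. Passing to the
limit along rays we get $\big\|Bw-\|Bw\|w\big\|\le\eta$ for all unit vectors $w$.
A limit of such matrices as $\eta\to0$ has norm one, and it has every vector as
an eigenvector with nonnegative eigenvalue. So it is the identity. Hence
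$\|BL-L\|<\delta$ for small $\eta$.
\end{proof}

In the next theorem $M$ need not be compact and $X$ need not be complete.

\begin{theorem}\label{main}
For a vector field $X$ with finitely many singularities the following are
equivalent.
\begin{enumerate}[(a)]
\item $X$ is structurally stable.
\item The singularities of $X$ are hyperbolic, and $X$ is first order connection
stable for every adapted metric.
\item The singularities of $X$ are hyperbolic, and $X$ is first order connection
stable for some metric.
\end{enumerate}
If the singularities are hyperbolic, then a generic metric is adapted.
\end{theorem}
\begin{proof}
We write $S=S(X)$ and $r=\|X\|$. The letters $c,C$ denote positive bounds which
are uniform on compact subsets of $M$, also near $S$, and which do not depend on
$Y$.

{\it Adapted metrics, and (b) implies (c).} Near a hyperbolic singularity
$A_X=L^2x+O(\|x\|^2)$ for every metric, so $cr\le\|A_X\|\le Cr$ there. The
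Christoffel symbols of $g$ at a point can be prescribed by the first derivatives
of $g$. So over $M\setminus S$ the equation $A_X=0$ defines a submanifold of
codimension $m$ in the space of $1$-jets of metrics. By Thom's transversality
theorem a generic metric is adapted. In particular (b) implies (c).

{\it (a) implies (b).} A degenerate singularity can be turned into a curve of
singularities by a $C^1$ small perturbation, so all singularities are
nondegenerate. Shifting all their spectra slightly to the left, or to the right,
gives two fields with hyperbolic singularities. These fields are equivalent, so
the sum of the dimensions of the stable manifolds is the same for both. Hence the
singularities of $X$ are hyperbolic.

Let $g$ be adapted and let $Y$ be as in Definition \ref{def1}. We show that for
small $\epsilon$ the product of $Y$ with a smooth positive function lies in a
prescribed Whitney neighborhood of $X$. This gives $Y\sim X$.

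Step 1. The zeros $q$ of $A_X$ outside $S$ form a closed discrete set. Choose a
locally finite family of disjoint closed flow boxes around them, and a small open
ball $B_q\ni q$ with closure in the interior of each box. The set
$M'=M\setminus(S\cup\bigcup B_q)$ is connected, because $m\ge2$. On $M'$ we have
$\|T_X\|\ge c/r$ and $\|DT_X\|\le C/r^2$. In an orthonormal frame the orthogonal
projection $P_Y$ on $\R Y$ is
$$(P_Y)_{ab}=\|T_Y\|^{-2}\sum_{j,l}(T_Y)^j_{al}(T_Y)^j_{bl}.$$
This is a smooth function of $T_Y\neq0$, homogeneous of degree zero. So
\eqref{d1} and the chain rule give
$\|P_Y-P_X\|+r\|D(P_Y-P_X)\|\le C\epsilon$ on $M'$. In particular $g(X,Y)$ has a
constant sign $\sigma$ on $M'$, and
$\sigma\tau_Y=P_Y\tau_X/\|P_Y\tau_X\|$. Since $\|D\tau_X\|\le C/r$, we get
\begin{equation}\label{tau}
\|\sigma\tau_Y-\tau_X\|+r\|D(\sigma\tau_Y-\tau_X)\|\le C\epsilon
\quad\text{on }M'.
\end{equation}

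Step 2. Let $\Sigma\subset M'$ be the entrance disc of the box around $q$. For
$y\in\Sigma$ let $t\mapsto\Phi_Y(t,y)$ be the $\nabla^Y$-geodesic with initial
velocity $\sigma r(y)\tau_Y(y)$. It is a reparametrized orbit of $\sigma Y$. By
\eqref{tau} its initial velocity is $C^1$ close to $X|_\Sigma$. By \eqref{d1} the
geodesic equations of $\nabla^Y$ and $\nabla^X$ are $C^1$ close near the box.
Hence $\Phi_Y$ and $\partial_t\Phi_Y$ are $C^1$ close to $\Phi_X$ and
$\partial_t\Phi_X$. So $\Phi_Y$ is an embedding whose image contains
$\overline{B_q}$, and $(\partial_t\Phi_Y)\circ\Phi_Y^{-1}$ is $C^1$ close to $X$.
After normalizing this field, we see that $\sigma\tau_Y$ is as $C^1$ close to
$\tau_X$ on $\overline{B_q}$ as we wish, if $\epsilon$ is small near the box.

Now $\sigma g(X,Y)>0$ on all of $M\setminus S$, so $\sigma=1$. Put
$\widetilde Y=r\tau_Y$. Given a positive continuous function $\delta$, we can
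therefore choose $\epsilon$ so that
$$\|\widetilde Y-X\|\le\delta r,\qquad\|D(\widetilde Y-X)\|\le\delta
\quad\text{on }M\setminus S.$$

Step 3. The field $\widetilde Y$ need not be smooth at $p\in S$. Since $\kappa_Y$
is the trace of $T_Y$, Lemma \ref{linear} applies when $\epsilon$ is small. It
gives $c_p>0$ and a ball $\|x\|\le\rho$, both depending on $Y$, such that on this
ball
$$\|c_p^{-1}Y-X\|\le C\delta\|x\|,\qquad\|D(c_p^{-1}Y-X)\|\le C\delta.$$
Let $\chi$ be a cut-off function of the ball, equal to $1$ near $p$, with
$\|d\chi\|\le C/\rho$. We replace $\widetilde Y$ by
$\chi c_p^{-1}Y+(1-\chi)\widetilde Y$ in each of these balls. The result is the
product of $Y$ with a smooth positive function, and its pointwise $C^1$ distance
to $X$ is at most $C\delta$. This proves (b).

{\it (c) implies (a).} Let $Y$ be Whitney $C^1$ close to $X$. The connection
$\nabla^Y$ need not satisfy \eqref{d1}, because $DT_Y$ contains second
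derivatives of $Y$. We construct a field $Z\sim Y$ for which it does.

The field $Y$ has one zero near each point of $S$ and no other zero. After a
conjugation by small cut-off translations we may assume that $S(Y)=S$. Choose a
smooth function $\chi>0$ such that $\chi X$, and hence $\chi Y$, has length less
than $1$ in some complete metric. Let $f_t$ and $h_t$ be the flows of $\chi X$
and $\chi Y$. Embed $M$ properly in $\R^N$, with tubular retraction $\pi$, and
take a smooth $\beta\ge0$ with support in $(-1,1)$ and integral $1$. Put
$$\Psi(s,x)=\pi\Big(\int_\R\beta(t-s)\,f_{s-t}(h_t(x))\,dt\Big),
\qquad\psi=\Psi(0,\cdot).$$
The substitution $t\mapsto t+s$ shows that $\Psi(s,x)=\psi(h_s(x))$. If $Y=X$,
then $\Psi(s,x)=f_s(x)$.

Derivatives with respect to $s$ fall only on $\beta$, $f$ and $\pi$, which do not
depend on $Y$. Moreover $h_t$ is $C^1$ close to $f_t$, uniformly for $|t|\le1$.
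So for $l=0,1,2$ the map $\partial_s^l\Psi(0,\cdot)$ is $C^1$ close to
$\partial_s^lf_s|_{s=0}$. This holds in the Whitney sense. Indeed, the values on
a compact set depend only on the restriction of $Y$ to its closed
$1$-neighborhood in the complete metric, and the $1$-neighborhoods of a locally
finite family of compact sets form a locally finite family.

It follows that $\psi$ is a diffeomorphism \cite[Chapter 2]{Hi}, and it fixes the
points of $S$. The field $Z'=\psi_*(\chi Y)$ has the integral curves
$\Psi(\cdot,x)$. So
$$Z'=\partial_s\Psi(0,\cdot)\circ\psi^{-1},\qquad
A_{Z'}=\Big(\frac{D}{ds}\partial_s\Psi\Big)(0,\cdot)\circ\psi^{-1}$$
are Whitney $C^1$ close to $\chi X$ and $A_{\chi X}$. Put $Z=Z'/\chi$. Then
$Z\sim Y$, $S(Z)=S$, and
$A_Z=\chi^{-2}A_{Z'}+\chi^{-1}Z'(\chi^{-1})\,Z'$. Hence the pair $(Z,A_Z)$ is
Whitney $C^1$ close to $(X,A_X)$. Both pairs vanish on $S$, and $r$ is comparable
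to the distance to $S$ near $S$. So for a prescribed positive function $\delta$
we can arrange that their difference is at most $\delta r$, with derivative at
most $\delta$.

Finally, $T_Z$ is a smooth function of $(Z,A_Z)$ for $Z\ne0$, homogeneous of
degree $-1$, and $\|A_X\|\le Cr$. By the chain rule
$$\|T_Z-T_X\|\le C\delta/r,\qquad\|D(T_Z-T_X)\|\le C\delta/r^2.$$
For small $\delta$ the field $Z$ satisfies the conditions of Definition
\ref{def1}. Thus $Y\sim Z\sim X$.
\end{proof}

\section{THE ORIGINAL CONCEPT OF STABILITY}
The symbols \eqref{gamma} depend on the chart: the change $x\mapsto cx$ divides
them by $c$. So we fix a locally finite family of charts $V_\alpha$, and open
sets $W_\alpha$ which cover $M$ and have compact closure in $V_\alpha$. On an
open subset of $\R^m$ we use restrictions of the standard chart. In this section
$A_X$, $\tau_X$ and $\kappa_X$ refer to the Euclidean metric of a chart, and
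$|\cdot|$ is the maximum norm.

Let $V(M)$ be the set of fields with finitely many singularities whose symbols
are defined on a dense subset of each $W_\alpha$. For $X,Y\in V(M)$ let $d(X,Y)$
be the supremum of $|\Gamma^{jY}_{ik}-\Gamma^{jX}_{ik}|$ over all $\alpha,i,j,k$
and all points of $W_\alpha$ at which both symbols are defined.

\begin{definition}[\cite{MC}]\label{def0}
A field $X\in V(M)$ is {\it connection stable} if, for some constant
$\epsilon>0$, every $Y\in V(M)$ with $|S(Y)|=|S(X)|$ and $d(X,Y)<\epsilon$ is
equivalent to $X$.
\end{definition}

We use two general position conditions, each required for all $\alpha$.
\begin{enumerate}
\item[(G1)] No component $X^i$ vanishes on an arc of a regular orbit in
$\overline{W_\alpha}$.
\item[(G2)] $A_X$ does not vanish on a straight segment in
$\overline{W_\alpha}$.
\end{enumerate}
Condition (G1) implies that $X\in V(M)$. The next lemma shows that the two
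conditions put no restriction on the dynamics.

\begin{lemma}\label{generic}
(i) Every $X$ satisfies (G1) and (G2) after an arbitrarily small change of the
charts near the sets $\overline{W_\alpha}$.

(ii) If $M$ is compact and the charts are fixed, the fields with hyperbolic
singularities which satisfy (G1) and (G2) contain a $C^\infty$ open and dense
set.
\end{lemma}
\begin{proof}
Let $\mathcal L$ denote differentiation along $X$. Then
$A_X=(\mathcal L^2x^1,\dots,\mathcal L^2x^m)$. Put
$H_i=(\mathcal Lx^i,\dots,\mathcal L^mx^i)$. If $X^i$ vanishes on an orbit arc,
then so does $H_i$. Hence it is enough that $0$ be a regular value of the maps
$A_X,H_1,\dots,H_m$ on $\overline{W_\alpha}\setminus S(X)$.

(i) Replace each $x^i$ by $x^i+P^i(x)$, where $P^i$ is a small polynomial of
degree at most $m$. At a regular point the linear forms
$P\mapsto\mathcal L^lP$, $1\le l\le m$, are independent. By parametric
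transversality almost every choice works.

(ii) The condition that the singularities be hyperbolic and that $0$ be a regular
value on all of $\overline{W_\alpha}$ is open. At a regular point
$\mathcal L^lx^i$ equals $D^{l-1}X^i(X,\dots,X)$ plus terms with fewer
derivatives. So $A_X$ and $H_i$ are submersive functions of the jet of $X$ there.
At a singularity with linear part $L$, the derivative of $A_X$ is $L^2$, and the
derivative of $H_i$ consists of the $i$-th rows of $L,\dots,L^m$. The determinants
are nonzero polynomials in $L$, as a cyclic permutation matrix shows. Density now
follows from Thom's theorem.
\end{proof}

We call a point {\it free} for $X$ if no component of $X$ vanishes at it, in any
chart for which it lies in $\overline{W_\alpha}$. The free points form an open
set $F$. Under (G1) every arc of a regular orbit meets $F$. The next lemma shows
that in $F$ the distance $d$ does not detect the derivative of a holonomy.

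\begin{lemma}\label{flex}
Let $[0,\ell]\times\Delta$ be a flow box of $X\in V(M)$ consisting of free points,
where $X=\partial_t$ and $\Delta\subset\R^{m-1}$ is a closed ball around $0$. Let
$\epsilon>0$. Each of the following can be achieved by a field $Y\in V(M)$ with
$d(X,Y)<\epsilon$, which equals $X$ outside the box and for which the points of
the box are free.

(i) For given $a\ne b$ sufficiently near $0$, the holonomy $\Delta\to\Delta$ of
$Y$ sends $a$ to $b$, and $Y=X$ over all points at distance at least $\|a-b\|/4$
from the segment $[a,b]$.

(ii) The holonomy of $Y$ agrees near $0$ with a given germ $h$ of an orientation
preserving diffeomorphism fixing $0$.
\end{lemma}
\begin{proof}
We take $Y=\partial_t+E(t,y)\cdot\partial_y$, where $E$ is supported in the
interior of the box and
\begin{equation}\label{small}
\|E\|+\|E_t\|\le C\delta,\qquad\|D_yE\|\le C,
\end{equation}
with $C$ independent of $\delta$. For a smooth function $f$ we have
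$Yf=f_t+E\cdot\nabla_yf$ and
$$Y(Yf)=f_{tt}+2E\cdot\nabla_yf_t+\nabla_y^2f(E,E)
+\big(E_t+(D_yE)E\big)\cdot\nabla_yf .$$
We apply this to the coordinate functions of the finitely many charts that are
involved. It shows that $Y^j-X^j$ and $A_Y^j-A_X^j$ are $O(\delta)$. The
components of $X$ are bounded away from zero on the part of the box in
$\overline{W_\alpha}$. Hence $d(X,Y)=O(\delta)$.

For (i) put $\delta=\|a-b\|$ and $E=\beta(t)\chi(y)(b-a)$. Here $\beta\ge0$ is
fixed and has integral $1$. The function $\chi$ equals $1$ on $[a,b]$, vanishes
outside its $\delta/4$-neighborhood, and satisfies $\|d\chi\|\le C/\delta$.

For (ii) join the identity to $h$ by a smooth path of germs $h_t$ fixing $0$,
constant near $t=0$ and $t=\ell$. Its generator
$G(t,y)=(\partial_th_t)(h_t^{-1}(y))$ vanishes at $y=0$. So
$E=\chi(y/\delta)G(t,y)$ satisfies \eqref{small}, where $\chi$ is a fixed cut-off
function equal to $1$ near $0$.
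\end{proof}

A $C^\infty$ small perturbation usually moves the poles of \eqref{gamma}, and then
it has infinite distance from $X$. For this reason we cannot quote the
Kupka-Smale theorem, and we prove the part of it that we need.

\begin{lemma}\label{baire}
Let $X$ satisfy (G1) and let $\epsilon>0$. There is a field $X'$ satisfying (G1),
with $S(X')=S(X)$ and $d(X,X')<\epsilon$, whose periodic points form a set with
empty interior. If the singularities of $X$ are hyperbolic, we can also arrange
that those of $X'$ are hyperbolic, and that $W^u(p)$ and $W^s(q)$ are transversal
for all singularities $p\ne q$ of $X'$.
\end{lemma}
\begin{proof}
Fix a complete metric. Let $\omega:M\to[0,1]$ be continuous and positive exactly
on $F$, and let $\mathcal E$ be the set of smooth fields $E$ with
$\|E\|+\|DE\|\le\omega$. If $\omega$ is small enough, then each $X+E$ has the free
set $F$ and $d(X,X+E)<\epsilon$. Outside $F$ it has the same $1$-jet as $X$. So it
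satisfies (G1), and it has the same singularities and linear parts as $X$.

The set $\mathcal E$ is closed for $C^\infty$ convergence on compact sets, so it is
a Baire space. The elements $tE$ with $0\le t<1$ are dense in it, and they remain
in it after a small change with a fixed compact support in $F$. When we speak of
flows, we multiply all the fields $X+E$ by one positive function that makes them
complete.

Fix $z\in F$ and an integer $n\ge1$. The condition that $z$ does not return to
itself at a time in $[1,n]$ is open in $\mathcal E$. To see that it is dense,
suppose that $z$ is periodic. Take a flow box in $F$ which its orbit crosses once,
with $z$ at the center of the entrance disc. A small linear holonomy makes the
orbit hyperbolic, with return map $R$. A small translation by $v\neq0$ then gives
the return map $R_v(y)=R(y+v)$. Near $0$, each iterate of $R_v$ of bounded order
has only the fixed point of $R_v$, and $R_v(0)\ne0$. This proves density. By
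letting $n$ vary, and $z$ vary in a countable dense subset of $F$, we see that the
first assertion holds for generic $E$.

Now let the singularities be hyperbolic, and fix $p\ne q$. Let $D^u$ and $D^s$ be
the images of closed local discs of $W^u(p)$ and $W^s(q)$ under the flow at the
times $n$ and $-n$. They depend continuously on $E$ in the $C^1$ sense, so their
transversality is an open condition.

For density let $z\in D^u\cap D^s$. Take a flow box in $F$ which the orbit of $z$
crosses once, before reaching $z$. Add the field
$\beta(t)\chi(y)\,v\cdot\partial_y$, where $v\in\R^{m-1}$ is small, $\int\beta=1$,
and $\chi=1$ near $0$. This moves the piece of $W^u(p)$ through $z$ in all
directions transversal to the orbit, and it does not move the piece of $W^s(q)$.
By compactness, the sum of finitely many such families has the following property
near the parameter $0$: the map sending a parameter and a point of each disc to
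the corresponding point of $M\times M$ is transversal to the diagonal. By
parametric transversality the discs are transversal for arbitrarily small
parameters. Baire's theorem completes the proof.
\end{proof}

In the next theorem $M$ may be noncompact. A saddle is a hyperbolic singularity
which is neither a sink nor a source.

\begin{theorem}\label{nec}
Let $X$ be connection stable and satisfy (G1). Then $X\sim-X$, and every regular
point of $X$ is wandering. If the singularities are hyperbolic, then no regular
orbit starts and ends at saddles.
\end{theorem}
\begin{proof}
The first claim holds because $d(X,-X)=0$. Let $\epsilon$ be as in Definition
\ref{def0}, and take $X'$ from Lemma \ref{baire} with $d(X,X')<\epsilon/2$. Every
$Y$ with $S(Y)=S(X)$ and $d(X',Y)<\epsilon/2$ satisfies $Y\sim X\sim X'$. It is
enough to prove the remaining claims for $X'$.

Suppose that $X'$ has a regular nonwandering point. By moving along its orbit we
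may assume that it is the point $(0,0)$ of a flow box of free points. We first
produce a periodic orbit through the box, if there is none. Some orbit meets the
entrance disc at successive distinct points $y_0,\dots,y_n$, with $y_0$ and $y_n$
as near $0$ as we wish. Start with the pair $(i,j)=(0,n)$. If some $y_l$ with
$i<l<j$ lies within $\frac34\|y_i-y_j\|$ of $y_i$ or of $y_j$, replace the pair by
$(i,l)$ or $(l,j)$ respectively. This process stops, and the points move by at
most $3\|y_0-y_n\|$ in total. For the final pair, no intermediate $y_l$ lies
within $\|y_i-y_j\|/4$ of the segment $[y_i,y_j]$. So Lemma \ref{flex}(i), with
$a=y_j$ and $b=y_i$, closes the orbit.

Now take a thinner flow box of the new field, which the periodic orbit crosses
once. Let $R$ be the germ of the map from its exit disc to its entrance disc along
the orbits. Choose $J$ to be the identity or a reflection, so that $h=JR^{-1}$
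preserves the orientation. After we apply Lemma \ref{flex}(ii), the return map of
the exit disc is $hR=J$ near $0$. The resulting field has an open set of periodic
points, so it is not equivalent to $X'$. This is a contradiction.

Finally let an orbit of $X'$ go from a saddle $p$ to a saddle $q$. A homoclinic
orbit is nonwandering by the Hartman-Grobman theorem, so $p\ne q$. Put
$u=\dim W^u(p)<m$ and $s=\dim W^s(q)<m$. Take a flow box of free points which the
orbit crosses once. Its entrance disc contains a small $(u-1)$-disc
$\Delta^u\subset W^u(p)$ through $0$ whose past avoids the box. Its exit disc
contains a small $(s-1)$-disc $\Delta^s\subset W^s(q)$ through $0$ whose future
avoids the box. Choose an orientation preserving germ $h$ such that one of
$h(\Delta^u)$ and $\Delta^s$ contains the other near $0$.

For the field $Y$ given by Lemma \ref{flex}(ii), the set $W^u(p)\cap W^s(q)$
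contains a disc of dimension $\min(u,s)>u+s-m$. For $X'$, an unstable manifold of
dimension $u$ and a stable manifold of dimension $s$ of two distinct singularities
meet transversally, so their intersection has topological dimension at most
$u+s-m$. An equivalence preserves stable and unstable manifolds and topological
dimension. Hence $Y\not\sim X'$, which is a contradiction.
\end{proof}

We now show what the distance $d$ does control. Let $\theta$ be the angle between
the lines $\R X$ and $\R Y$ in a chart.

\begin{lemma}\label{rigid}
Let $X,Y\in V(M)$ and $d(X,Y)\le\epsilon$. Then $S(Y)\subset S(X)$, and on each
$W_\alpha\setminus S(X)$
\begin{equation}\label{est}
|A_X|\sin\theta\le4\epsilon|X|^2,\qquad|\kappa_Y-\kappa_X|\le5\epsilon.
\end{equation}
If $X$ satisfies (G2), then $\theta\to0$ as $d(X,Y)\to0$, uniformly on compact
subsets of $M\setminus S(X)$.
\end{lemma}
\begin{proof}
Consider a point at which no component of $X$ or $Y$ vanishes. The first
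inequality is clear unless $\nu=\epsilon|X|^2/|A_X|\le\frac12$. In that case choose
$j$ with $|A_X^j|=|A_X|$, and put $b=A_Y^j/A_X^j$ and $\rho_i=X^i/Y^i$. The
assumption gives $|b\rho_i\rho_k-1|\le\nu$ for all $i,k$. Hence
$$\Big|\frac{\rho_1}{\rho_i}-1\Big|
=\Big|\frac{b\rho_1\rho_1}{b\rho_1\rho_i}-1\Big|\le\frac{2\nu}{1-\nu}\le4\nu.$$
Thus $\|\rho_1Y-X\|\le4\nu\|X\|$, and $\sin\theta\le4\nu$.

Next choose $i$ with $|X^i|=|X|$. We have
$\kappa_Y^j=-\Gamma^{jY}_{ii}(\tau_Y^i)^2$ for every $j$, and similarly for $X$.
Also $|(\tau_Y^i)^2-(\tau_X^i)^2|\le\sin\theta$, since $\sin\theta$ is the operator
norm of the difference of the projections on the two lines. Therefore
$$|\kappa_Y-\kappa_X|\le\epsilon+|A_X||X|^{-2}\sin\theta\le5\epsilon.$$
By continuity \eqref{est} holds wherever $X\ne0$ and $Y\ne0$.

Along an orbit $\gamma$ of $Y$ parametrized by arc length, both $\|\gamma''\|$ and
$|(\log\|Y\|)'|$ are at most $\|\kappa_Y\|$. Suppose that $Y(q)=0\ne X(q)$. Take a
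closed ball $B$ of radius $\rho$ around $q$, without other zeros of $X$ or $Y$,
such that $\|\kappa_Y\|\le c$ on $B\setminus\{q\}$ and $9c\rho\le1$. An orbit
starting at $q'\in B\setminus\{q\}$ cannot reach $q$ in finite length inside $B$.
It satisfies $\|\gamma(s)-q'\|\ge s-cs^2/2$, so it reaches $\partial B$ before
$s=3\rho$. Thus $\|Y(q')\|\ge e^{-3c\rho}\min_{\partial B}\|Y\|$. This is impossible
as $q'\to q$.

If the last claim is false, there are fields $Y_n$ with $d(X,Y_n)\to0$, and points
$q_n\to q\in W_\alpha\setminus S(X)$ at which the angle is at least some $\eta>0$.
The unit speed orbits $\gamma_n$ of $Y_n$ starting at $q_n$ have uniformly bounded
curvature near $q$. So the angle stays above $\eta/2$ on $\gamma_n([0,s_0])$, for
some $s_0>0$ independent of $n$. By the first inequality of \eqref{est}, $A_X\to0$
uniformly on these arcs. By the second one, $\gamma_n''\to0$. A subsequence
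converges to a straight segment on which $A_X=0$, contrary to (G2).
\end{proof}

The next theorem gives the precise relation between Definition \ref{def0} and
structural stability on a compact manifold.

\begin{theorem}\label{class}
Let $M$ be compact, and let $X$ have hyperbolic singularities and satisfy (G1) and
(G2). Then $X$ is connection stable if and only if
\begin{enumerate}[(a)]
\item $X\sim-X$, and
\item every regular orbit of $X$ starts at a source or ends at a sink.
\end{enumerate}
In this case $X$ is structurally stable.
\end{theorem}
\begin{proof}
Let $X$ be connection stable. By Theorem \ref{nec}, (a) holds and the nonwandering
set is $S(X)$. So each limit set is a single singularity. Since no regular orbit
starts and ends at saddles, (b) holds.

Next consider any field with hyperbolic singularities which satisfies (b). Its
regular points are wandering, because they lie in the basin of a sink or of a
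source. If a stable and an unstable manifold meet at a regular point, then one of
them is open, so they are transversal. Such a field is Morse-Smale, and a
Morse-Smale field on a compact manifold is structurally stable \cite{PS}. This
proves the last assertion.

Now assume (a) and (b), and fix a metric. We claim that there is
$\eta\in(0,\pi/2)$ with the following property. Let $Z$ have hyperbolic
singularities with $S(Z)=S(X)$, and let its angle with $X$ be less than $\eta$ on
$M\setminus S(X)$. Then $Z$ satisfies (b).

Around the singularities $p$ choose disjoint closed balls $B_p$ and quadratic forms
$Q_p$ with $XQ_p\le-\|x\|^2$ on $B_p$. For sinks and sources we take $B_p$ to be a
sublevel set of $|Q_p|$. For small $\eta$ we have $ZQ_p<0$ on $B_p\setminus\{p\}$.
So the balls of sinks and sources lie in the corresponding basins of $Z$. Moreover
no regular orbit of $Z$ is contained in one $B_p$, for $Q_p$ would decrease strictly
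along it and tend to $0$ at both ends. Thus each regular orbit meets the compact set
$K=M\setminus\bigcup\operatorname{int}B_p$.

By (b), each point of $K$ is joined by a compact arc of an $X$-orbit to the interior
of the ball of a sink or a source. By Gronwall's inequality for the unit fields, the
same holds for $Z$ and for all nearby points when $\eta$ is small. The compactness of
$K$ proves the claim.

Let $d(X,Y)$ be small. Near a singularity $|X|^2/|A_X|=O(\|x\|)$. So by Lemma
\ref{rigid} the angle $\theta$ is uniformly small on the connected set
$M\setminus S(X)$. Hence there is a sign $\sigma$ such that $\sigma Y$ makes an angle
less than $\eta$ with $X$ there. By \eqref{est} and Lemma \ref{linear}, $\sigma Y$
vanishes at each $p\in S(X)$, and its linear part is a positive multiple of a matrix
close to $DX(p)$.

Consider $Z_s=(1-s)X+s\sigma Y$ for $0\le s\le1$. These fields have the singular set
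$S(X)$ and make an angle less than $\eta$ with $X$. Their linear parts are again
positive multiples of matrices close to $DX(p)$, so they are hyperbolic. By the claim
every $Z_s$ satisfies (b), and so it is structurally stable. The equivalence class of
$Z_s$ is therefore locally constant in $s$. Thus $\sigma Y\sim X$, and (a) gives
$Y\sim X$.
\end{proof}

\section{EXAMPLES}
The first three examples show that structural stability does not imply connection
stability.

\begin{example}
On any compact $M$ take a Morse function with more local minima than local maxima.
Let $X\in V(M)$ be a small perturbation of a Morse-Smale gradient of it. Then $X$ is
structurally stable. Its numbers of sinks and sources differ, so $X\not\sim-X$. Since
$X$ and $-X$ have the same symbols, $X$ is not connection stable. This argument does
not depend on how the symbols are compared.
\end{example}

\begin{example}\label{torus}
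The field $X=\partial_x+\sin y\,\partial_y$ on $\R^2/(2\pi\mathbb Z)^2$ is
Morse-Smale, with two periodic orbits. The map $(x,y)\mapsto(-x,y+\pi)$ carries it to
$-X$. By Theorem \ref{nec} it is not connection stable for any atlas in which (G1)
holds. So time reversal is not the only obstruction.
\end{example}

\begin{example}
A closed orientable $3$-manifold with a Morse-Smale diffeomorphism without
heteroclinic curves is $S^3$ or a connected sum of copies of $S^2\times S^1$
\cite{BGMP}. Let $X$ be a connection stable field on a closed orientable $3$-manifold,
with hyperbolic singularities and satisfying (G1). By Theorem \ref{nec} its time one
map is such a diffeomorphism. Hence on every other closed orientable $3$-manifold, for
instance on the $3$-torus, an open and dense set of fields consists of fields which
are not connection stable.
\end{example}

The opposite implication also fails. The next example shows that hyperbolicity cannot
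be dropped from the last assertion of Theorem \ref{class}.

\begin{example}
Let $z$ be the height function on the unit sphere $S^m$, and put
$X=(1-z^2)\operatorname{grad}z$. Near the poles $X=\mp\|x\|^2x+O(\|x\|^5)$, so $X$ is
not structurally stable. Choose charts in which (G1) and (G2) hold. In every chart
$|A_X|$ is comparable to $\|x\|^5$ near a pole, since a change of chart transforms
$A_X$ as a vector up to a term $O(|X|^2)$. So $|X|^2/|A_X|=O(\|x\|)$.

Let $Y$ have two singularities and let $d(X,Y)$ be small. By Lemma \ref{rigid} the
singularities of $Y$ are the poles, and $z$ is strictly increasing along the regular
orbits of $\sigma Y$ for one sign $\sigma$. The map which fixes the equator, preserves
$z$ and sends orbits to orbits is an equivalence between $X$ and $\sigma Y$. Also
$X\sim-X$ by a reflection. Thus $X$ is connection stable.
\end{example}

Now we show that the order of differentiation in Theorem \ref{main} is optimal.

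\begin{example}
Let $X$ have at least one and at most countably many periodic orbits, as in Example
\ref{torus}, and let $g$ be any metric. In the proof of Theorem \ref{nec} we produced
an open set of periodic points by a perturbation $E=\chi(y/\delta)G(t,y)$ in a flow
box. The resulting field $Y$ is not equivalent to $X$. We have
$\partial_t^aD_y^bE=O(\delta^{1-b})$. By the formula in the proof of Lemma \ref{flex},
$Y-X$ and $A_Y-A_X$ are $O(\delta)$, and their first derivatives are bounded. So
$\nabla^Y-\nabla^X$ is supported in the box, and its $C^\gamma$ norm is
$O(\delta^{1-\gamma})$ for $0\le\gamma<1$. Hence Theorem \ref{main} becomes false if
the derivative in \eqref{d1} is replaced by a H\"older seminorm of exponent less than
one.
\end{example}

\begin{example}
The harmonic oscillator $X(x,y)=(y,-x)$, on a disc around the origin, satisfies (G1)
and has periodic orbits. By Theorem \ref{nec} it is not connection stable. This
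conclusion is stated in \cite[Example 3.2]{MC}. The perturbation $(y+\delta x,-x)$
used there has infinite distance from $X$, because
$\frac1{y+\delta x}-\frac1y$ is unbounded.
\end{example}

\section{Einstein-Vlasov system}
From a model of galaxies, Molaei and Corda \cite[Section 4]{MC} obtain the system
$$\frac{dv}{dr}=u,\qquad\frac{du}{dr}=(r^2+2v)\mu(r).$$
They argue that it is not connection stable by comparing it with a harmonic
oscillator, but they do not define equivalence for non-autonomous systems. Definition
\ref{def0} applies directly to its autonomous form
\begin{equation}\label{EV}
X(r,v,u)=\big(1,\;u,\;(r^2+2v)\mu(r)\big)\quad\text{on }M=I\times\R^2,
\end{equation}
and for this form the conclusion is the opposite one.

\begin{theorem}
Let $\mu$ be smooth and positive on an open interval $I\subset(0,\infty)$. Then the
field \eqref{EV} is connection stable, and every $\epsilon>0$ can be used in
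Definition \ref{def0}.
\end{theorem}
\begin{proof}
We have
$A_X=\big(0,\;(r^2+2v)\mu,\;(2r+2u)\mu+(r^2+2v)\mu'\big)$. Let $Y\in V(M)$ have no
singularity and let $d(X,Y)<\epsilon$. By continuity
\begin{equation}\label{clear}
|(X^k)^2A_Y-(Y^k)^2A_X|\le\epsilon\,(X^kY^k)^2\quad\text{on }M,\qquad k=1,2,3.
\end{equation}
For $k=1$ this gives $|A_Y^1|\le\epsilon(Y^1)^2$. So along each orbit $Y^1$ vanishes
identically or nowhere.

Suppose that it vanishes identically on some orbit. Then \eqref{clear} gives $A_Y=0$
there, and the orbit is a full straight line in a plane $r=r_0$. On this line
$|A_X|\le\epsilon(X^k)^2$ for each $k$ with $Y^k\ne0$. There are three cases.

Case 1. Only $Y^2\neq0$. Then $X^2$ is constant on the line and $A_X^2$ is unbounded.

Case 2. Only $Y^3\neq0$. Then $X^3$ is constant on the line and $A_X^3$ is unbounded.

Case 3. $Y^2\neq0$ and $Y^3\neq0$. Then the line contains a point with $u=0$, and
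$A_X=0$ at this point. This forces $r_0^2+2v=0$ and then $2r_0\mu(r_0)=0$.

Each case is contradictory. So $Y^1$ has a constant sign on $M$, and the orbits are
graphs $(v,u)=\xi(r)$ with
$$\xi''=\frac{(A_Y^2,A_Y^3)-A_Y^1\,\xi'}{(Y^1)^2}.$$
By \eqref{clear} we have $|\xi''|\le C(r)(1+|\xi|+|\xi'|)$, with $C$ continuous on $I$.
By Gronwall's inequality every graph extends over all of $I$. Hence $Y$ is equivalent
to $\partial_r$ or to $-\partial_r$. These two fields are equivalent by a decreasing
homeomorphism of $I$. The same argument applies to $X$, so $Y\sim X$.
\end{proof}

\section{Conclusion}
For fields with finitely many singularities, all hyperbolic, structural stability on
a compact or noncompact manifold can be expressed by a connection whose geodesics
include the orbits. For this the connections must be compared to first order. The
uniform comparison of \cite{MC} defines a different property. On a compact manifold,
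for fields with hyperbolic singularities in general position, it selects exactly the
Morse-Smale fields which have no periodic orbit and no saddle connection and which are
equivalent to their opposites. For that notion we have given only necessary conditions
and examples when the manifold is noncompact or a singularity is not hyperbolic. A
characterization in these cases remains open.

\section{Data availability}
This work uses no data.

\begin{thebibliography}{99}
\bibitem{BGMP} C. Bonatti, V. Grines, V. Medvedev, E. P\'ecou, Three-manifolds
admitting Morse-Smale diffeomorphisms without heteroclinic curves, Topology Appl. 117
(2002) 335--344.
\bibitem{FHT} E. de Faria, P. Hazard, C. Tresser, Genericity of infinite entropy for
maps with low regularity, Ann. Sc. Norm. Super. Pisa Cl. Sci. 22 (2021).
\bibitem{Hart} D. Hart, On the smoothness of generators, Topology 22 (1983) 357--363.
\bibitem{Ha} S. Hayashi, Connecting invariant manifolds and the solution of the $C^1$
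stability and $\Omega$-stability conjectures for flows, Ann. of Math. 145 (1997)
81--137.
\bibitem{Hi} M.W. Hirsch, Differential topology, Springer-Verlag, 1976.
\bibitem{JM} C.J.P. Johansson, G. Mescolini, Topological entropy is generically
infinite for non-Lipschitz velocity fields, arXiv:2604.01077 (2026).
\bibitem{Ko} J. Kotus, Global $C^r$ structural stability of vector fields on open
surfaces with finite genus, Proc. Amer. Math. Soc. 108 (1990) 1039--1046.
\bibitem{KKN} J. Kotus, M. Krych, Z. Nitecki, Global structural stability of flows on
open surfaces, Mem. Amer. Math. Soc. 37, no. 261 (1982).
\bibitem{Mo} M.R. Molaei, The geometry of trajectories, Int. J. Geom. Methods Mod.
Phys. (2020) 2050051.
\bibitem{MC} M.R. Molaei, C. Corda, Connection stability of vector fields with
astrophysical application to the Einstein-Vlasov system, arXiv:2507.00099 (2025).
\bibitem{PD} J. Palis, W. de Melo, Geometric theory of dynamical systems,
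Springer-Verlag, 1982.
\bibitem{PS} J. Palis, S. Smale, Structural stability theorems, Proc. Sympos. Pure
Math. 14, Amer. Math. Soc. (1970) 223--231.
\bibitem{Pe} M.M. Peixoto, Structural stability on two-dimensional manifolds, Topology
1 (1962) 101--120.
\bibitem{Pu} C.C. Pugh, The closing lemma, Amer. J. Math. 89 (1967) 956--1009.
\bibitem{Ro} C. Robinson, Structural stability of vector fields, Ann. of Math. 99
(1974) 154--175.
\end{thebibliography}
\end{document}
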